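\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bK}{\mathbb K}
\newcommand{\bI}{\mathbb I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
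\newcommand{\cI}{\mathcal I}
\newcommand{\vj}{\mathbf j}
\newcommand{\loc}{{\rm loc}}

\title{On self--similar motions of a viscous and heat conducting perfect gas emanating from large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Fourier system for a perfect gas filling the three--dimensional space, with viscosities and heat conductivity growing with the temperature. We prove that any scale invariant initial state with a smooth angular profile, regardless of its size and symmetry, gives rise to a global self--similar weak solution satisfying the local energy balance and the entropy inequality.
\end{abstract}

\section{Introduction}

Scale invariant initial data reduce an evolutionary problem to a stationary one, in which the initial state reappears as a condition at spatial infinity. For \emph{incompressible} viscous fluids, this reduction yields solutions for data of arbitrary size, see Jia and \v Sver\'ak \cite{JS}, Bradshaw and Tsai \cite{BT}, or \cite{AGKR}, \cite{GLX} for the planar case.

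Much less is known about compressible fluids. Non--existence results in one dimension can be found in Li, Chen, and Xie \cite{LCX}. Forward self--similar flows of a heat conducting perfect gas were constructed by Germain and Iwabuchi \cite{GI} for constant transport coefficients under smallness conditions, and by Germain, Iwabuchi, and L\'eger \cite{GIL} for coefficients depending on the density. These flows are radially symmetric and solve a system of ordinary differential equations.

We address the problem without any restriction on symmetry or size. The density $\varrho$, the velocity $\mathbf u$, and the temperature $\vartheta$ obey the \emph{Navier--Stokes--Fourier system} in $(0,\infty)\times\R^3$:
\begin{equation}\label{NSF}
\begin{split}
\partial_t\varrho+\Div(\varrho\mathbf u)&=0,\\
\partial_t(\varrho\mathbf u)+\Div(\varrho\mathbf u\otimes\mathbf u)+\nabla p&=\Div\bS,\\
\partial_t(\varrho E)+\Div\big((\varrho E+p)\mathbf u\big)&=\Div\big(\bS\mathbf u+\kappa(\vartheta)\nabla\vartheta\big),
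\end{split}
\end{equation}
with the viscous stress
\[
\bS=\bS(\vartheta,\nabla\mathbf u)=\mu(\vartheta)\Big(\nabla\mathbf u+\nabla^t\mathbf u-\frac23\Div\mathbf u\,\bI\Big)+\eta(\vartheta)\Div\mathbf u\,\bI .
\]
The pressure, the specific total energy, and the entropy are those of a \emph{perfect gas},
\begin{equation}\label{EOS}
p=\varrho\vartheta,\qquad E=\tfrac12|\mathbf u|^2+c_v\vartheta,\qquad s=c_v\log\vartheta-\log\varrho,\qquad c_v>0,
\end{equation}
and the Second law of thermodynamics requires
\begin{equation}\label{2nd}
\partial_t(\varrho s)+\Div(\varrho s\mathbf u-\kappa\nabla\log\vartheta)\ge\sigma\equiv\frac{\bS:\nabla\mathbf u}{\vartheta}+\kappa|\nabla\log\vartheta|^2 .
\end{equation}

Whatever the functions $\mu$, $\eta$, $\kappa$ are, the system is invariant under
$[\varrho,\mathbf u,\vartheta]\mapsto[k\varrho,\mathbf u,\vartheta](kt,kx)$, $k>0$. The invariant initial states are
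\begin{equation}\label{data}
\rho_0(x)=\frac1{|x|}\rho_0\Big(\frac x{|x|}\Big),\qquad u_0(x)=u_0\Big(\frac x{|x|}\Big),\qquad \theta_0(x)=\theta_0\Big(\frac x{|x|}\Big).
\end{equation}
This is a viscous counterpart of the multidimensional Riemann problem, with the same Reynolds and Mach numbers at all scales. We look for solutions
\begin{equation}\label{ans}
\varrho(t,x)=\frac1t\rho(y),\qquad\mathbf u(t,x)=u(y),\qquad\vartheta(t,x)=\theta(y),\qquad y=\frac xt .
\end{equation}

The main obstacle is the equation of state. The large data theories of Feireisl and Novotn\'y \cite{FNbook}, Bresch, Jabin, and Wang \cite{BJW}, and, in the stationary case, Novotn\'y and Pokorn\'y \cite{NP}, Guo and Pokorn\'y \cite{GP} need a pressure that is superlinear or singular in the density. Such a pressure destroys the scaling. Under \eqref{EOS}, the natural bounds place the density only in $L\log L$, and they do not even make the fluxes of energy and entropy integrable. Moreover, these bounds are themselves in question. Since $\theta_0$ is not constant, the solution has to be compared with a reference state $[r,U,\Theta]$ having $\nabla\Theta\ne0$. The relative energy balance, cf. \cite{FNws}, \cite{CF}, then contains the integral
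\begin{equation}\label{bad}
\int\rho\,\big(s(\rho,\theta)-s(r,\Theta)\big)\,(u-U)\cdot\nabla\Theta\ {\rm d}y,
\end{equation}
which is not dominated by the relative energy.

We proceed in two steps. First, we gain integrability of the pressure by means of convex test functions with bounded Hessian. This is a variant of Serre's compensated integrability \cite{Se}, and it starts from the Brenier map as his argument does. A determinant estimate admitting a viscous stress was recently used by Liu and Zhang \cite{LZ} for barotropic flows with adiabatic exponent $\gamma>9/8$. Second, once the pressure is under control, concentrations can occur only where $|u|+|\log\theta|$ is large. This set has small one--dimensional projections, so we can use test functions whose gradient vanishes on it, in the spirit of the concentration--cancellation of DiPerna and Majda \cite{DM}. This serves both to estimate \eqref{bad} and to pass to the limit in the energy and entropy balance.

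Section \ref{M} contains the hypotheses and the statement of the theorem. The approximate problem is set up in Section \ref{A} and solved in Section \ref{F}. Uniform bounds are derived in Section \ref{U}, and the limit is carried out in Section \ref{L}. We comment on the scope of the result in Section \ref{C}.

\section{Hypotheses and the main result}\label{M}

\subsection{Transport coefficients and data}

We suppose $\mu,\eta,\kappa\in C^\infty(0,\infty)$ and, for some constants $0<\underline c\le\Ov c$,
\begin{equation}\label{H1}
\underline c(1+\theta)\le\mu(\theta),\,\eta(\theta)\le\Ov c(1+\theta),\qquad
\underline c(1+\theta^\beta)\le\kappa(\theta)\le\Ov c(1+\theta^\beta),\qquad\beta\ge2 .
\end{equation}
Growth conditions of this type are customary, see \cite{FNbook}; the value $\beta=3$ corresponds to radiative heat transfer. The data are of the form \eqref{data}, with
\begin{equation}\label{H2}
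\rho_0,\,u_0,\,\theta_0\in C^\infty(\R^3\setminus\{0\}),\qquad\rho_0>0,\qquad\theta_0>0 .
\end{equation}

\subsection{Weak solution}

From now on $p$, $E$, $s$, $\bS$, $\kappa$, $\sigma$ are evaluated on the profile $[\rho,u,\theta]$, and derivatives and integrals refer to $y$. We write $B_L=\{|y|<L\}$ and
\[
w=u-y .
\]

\begin{Definition}[Self--similar weak solution]\label{D}
The functions \eqref{ans} form a self--similar weak solution of \eqref{NSF}--\eqref{data} if the following conditions are met, all equations being understood in the sense of distributions on $\R^3$.
\begin{itemize}
\item {\bf Regularity class.} $\rho\ge0$, $\theta>0$ a.e., and
\begin{equation}\label{w0}
u,\ \log\theta,\ \theta^{\beta/2}\in W^{1,2}_\loc(\R^3),\qquad\rho\,(1+E+|s|)(1+|u|)\in L^1_\loc(\R^3).
\end{equation}
\item {\bf Equation of continuity.} For $b(\rho)=\rho$, and for any $b\in C^1[0,\infty)$ with $b'$ compactly supported,
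\begin{equation}\label{w1}
\Div(b(\rho)w)+2b(\rho)+\big(\rho b'(\rho)-b(\rho)\big)(\Div u-1)=0 .
\end{equation}
\item {\bf Momentum equation.}
\begin{equation}\label{w2}
\Div(\rho u\otimes w)+2\rho u+\nabla p=\Div\bS .
\end{equation}
\item {\bf Energy balance.}
\begin{equation}\label{w3}
\Div(\rho Ew+pu-\bS u-\kappa\nabla\theta)+2\rho E=0 .
\end{equation}
\item {\bf Entropy inequality.}
\begin{equation}\label{w4}
\Div(\rho sw-\kappa\nabla\log\theta)+2\rho s+\rho\ge\sigma .
\end{equation}
\item {\bf Initial conditions.} There is a constant $C$ such that, for all $L\ge2$,
\begin{equation}\label{w5}
\int_{B_L}\Big(|\rho-\rho_0|+|\rho u-\rho_0u_0|+|\rho E-\rho_0E_0|+\frac{|\rho s-\rho_0s_0|}{\log L}\Big)\le CL .
\end{equation}
\end{itemize}
\end{Definition}

To return to the original variables, take $\varphi\in C_c^\infty((0,\infty)\times\R^3)$ and set $\psi(y)=\int_0^\infty t\varphi(t,ty)\,{\rm d}t$. For locally integrable $a$, $\mathbf b$, a change of variables gives
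\[
\iint\frac1t\Big[a\Big(\frac xt\Big)\partial_t\varphi+\mathbf b\Big(\frac xt\Big)\cdot\nabla_x\varphi\Big]{\rm d}x\,{\rm d}t=\int\big[(\mathbf b-ay)\cdot\nabla\psi-2a\psi\big]{\rm d}y .
\]
Hence \eqref{NSF} and \eqref{2nd} hold in the sense of distributions in $(0,\infty)\times\R^3$. The extra term $\rho$ in \eqref{w4} is due to $s(\varrho,\vartheta)=s(\rho,\theta)+\log t$. By \eqref{w5}, the densities of mass, momentum, and energy attain their initial values in $L^1_\loc(\R^3)$ at the rate $t$, and the entropy density at the rate $t|\log t|$.

\subsection{Main result}

\begin{Theorem}[Existence of a self--similar solution]\label{T}
Let $c_v>0$, and let the transport coefficients satisfy \eqref{H1}. Let $[\rho_0,u_0,\theta_0]$ be arbitrary data satisfying \eqref{data}, \eqref{H2}.

Then the problem \eqref{NSF}--\eqref{data} has a self--similar weak solution as specified in Definition \ref{D}.
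\end{Theorem}

We are not aware of an earlier construction of self--similar solutions to \eqref{NSF} for data that are neither small nor symmetric.

\section{Approximation scheme}\label{A}

The approximate problem is posed in a large ball, with boundary values given by a suitable extension of the data.

\subsection{Extension of the data}

For $\alpha\in[0,1]$ we set $\hat u=\alpha u_0$, $\hat\theta=\theta_0^\alpha$, $\hat\bS=\bS(\hat\theta,\nabla\hat u)$. The parameter $\alpha$ will eventually equal $1$. The time derivatives at $t=0$ corresponding to the data $[\rho_0,\hat u,\hat\theta]$ are
\[
\begin{gathered}
\rho_1=-\Div(\rho_0\hat u),\qquad u_1=-\hat u\cdot\nabla\hat u+\rho_0^{-1}\big(\Div\hat\bS-\nabla(\rho_0\hat\theta)\big),\\
c_v\theta_1=-c_v\hat u\cdot\nabla\hat\theta-\hat\theta\Div\hat u+\rho_0^{-1}\big(\hat\bS:\nabla\hat u+\Div(\kappa(\hat\theta)\nabla\hat\theta)\big).
\end{gathered}
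\]
They are homogeneous of degree $-2$, $-1$, $-1$, respectively.

As in \cite{BT}, we remove the data from a large ball. We use a logarithmic cut--off of Hopf's type, a device applied to compressible flows in \cite{FNst}, \cite{AF}. Let $\chi_0:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\Lambda\ge3$ and large $R$, put $\chi_R(y)=\chi_0\big(\log(|y|/R)/\log\Lambda\big)$ and
\[
r=\chi_R(\rho_0+\rho_1)+\frac{1-\chi_R}R,\qquad U=\chi_R(\hat u+u_1),\qquad\Theta=1+\chi_R(\hat\theta+\theta_1-1).
\]
For large $R$ we have $\Theta\ge\underline\Theta\equiv\frac12\min\{1,\min\theta_0\}$. We denote
\[
\begin{gathered}
\ell=R+|y|,\qquad\cD=(U-y)\cdot\nabla,\\
g_2=\Div\bS(\Theta,\nabla U),\qquad g_3=\bS(\Theta,\nabla U):\nabla U+\Div(\kappa(\Theta)\nabla\Theta),
\end{gathered}
\]
and introduce the residuals
\[
f_1=\cD\log r+\Div U-1,\quad f_2=\cD U+\nabla\Theta+\Theta\nabla\log r-\frac{g_2}r,\quad f_3=c_v\cD\Theta+\Theta\Div U-\frac{g_3}r .
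\]

Let $\delta_0>0$ be the number specified after \eqref{e1}; it depends only on $c_v$ and $\underline\Theta$. Since $|y||\nabla\chi_R|\le\|\chi_0'\|_\infty/\log\Lambda$, we can fix $\Lambda$ so that, for all large $R$,
\begin{equation}\label{r1}
|\cD\Theta|+|f_3|\le\delta_0\quad\mbox{in }\R^3 .
\end{equation}
Until the end of Section \ref{U}, $R$ is taken sufficiently large, and $C$ denotes constants independent of $R$, $\alpha$, and the parameter $N$ introduced below. By construction,
\begin{equation}\label{r2}
\begin{gathered}
C^{-1}\le\ell r\le C,\qquad r\le\tfrac14,\qquad\ell|\nabla\log r|+|U|+\Theta\le C,\\
\ell^i\big(|\nabla^iU|+|\nabla^i\Theta|\big)\le C\omega,\quad i=1,2,
\end{gathered}
\end{equation}
where $\omega=1$ if $\alpha>0$ and $\omega=1/R$ if $\alpha=0$. Note that $\Theta\equiv1$ if $\alpha=0$. By Euler's identity for homogeneous functions, the correctors cancel the terms of degree $-1$ in the residuals, so that
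\begin{equation}\label{r3}
|f_1|+|f_2|\le C\ \mbox{ in }B_{\Lambda R},\qquad|f_1|+|f_2|+|f_3|\le C|y|^{-2}\ \mbox{ outside }B_{\Lambda R}.
\end{equation}

\subsection{Approximate field equations}

Let $N=2^nR$, $n\ge4$, and $\ep=1/N$. We work in $B_N$ with the boundary conditions
\begin{equation}\label{bc}
[\rho,u,\theta]=[r,U,\Theta]\quad\mbox{on }\partial B_N,
\end{equation}
and write $v=u-U$. The equation of continuity is replaced by
\begin{equation}\label{A1}
\Div m+2\rho=0,\qquad m=\rho w-\ep\nabla\rho .
\end{equation}
For smooth $u$, the adjoint operator $-\ep\Delta-w\cdot\nabla+2$ obeys the maximum principle. By the Fredholm alternative and duality, \eqref{A1} has a unique smooth solution equal to $r$ on $\partial B_N$, and this solution is non--negative. It is positive by the strong maximum principle.

The approximate momentum and internal energy equations read $\cM=0$, $\cH=0$, where
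\[
\begin{split}
\cM&=m\cdot\nabla u+\nabla p-\Div\big(\bS+\ep|\nabla v|^2\nabla v\big),\\
\cH&=c_vm\cdot\nabla\theta+p\Div u-\Div(\kappa\nabla\theta)-\bS:\nabla u-\ep|\nabla v|^4 .
\end{split}
\]
The first of them will be solved only up to a small error.

\subsection{Approximate energy balance}

With $\mathbb D$ the symmetric gradient, we set
\[
z=\frac\theta\Theta,\quad\tau=\log z,\quad\lambda=\log\frac\rho r,\quad\vs=c_v\tau-\lambda,\quad\vj=\rho v-\ep\nabla\rho,\quad\Xi=\mathbb Du-z\,\mathbb DU .
\]
Thus $\vs=s-s(r,\Theta)$ and $m=\rho(U-y)+\vj$. The relative energy is
\[
\cE=\tfrac12\rho|v|^2+\rho\Theta\big(c_vF(\tau)+F(-\lambda)\big),\qquad F(\xi)=e^\xi-1-\xi,
\]
and the quantity to be estimated is
\[
X=\int_{B_N}\cX,\qquad\cX=2\cE+\frac1z\Big(\bS(\theta,\Xi):\Xi+\ep|\nabla v|^4\Big)+\Theta\kappa(\theta)|\nabla\tau|^2+\ep\Theta\frac{|\nabla\rho|^2}\rho .
\]
Elementary properties of $F$ give a constant $C_0\ge1/\underline\Theta$, depending only on $c_v$ and $\underline\Theta$, such that
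\begin{equation}\label{e1}
|\rho-r|+\rho\big(|v|+|z-1|+|\vs|\big)\le C_0\big(\cE+\sqrt{r\cE}\big).
\end{equation}
We take $\delta_0=1/(32C_0)$. Similarly, for any $\delta>0$,
\begin{equation}\label{e2}
\begin{gathered}
\rho+\rho|v|\le\delta\cE+C_\delta r,\qquad\rho\min\{|\vs|,\vs^2\}\le C\cE,\qquad|\vj|^2\le C\rho\cX,\\
(\rho-r)^2\le Cr\cE\ \mbox{ if }\rho\le2r,\qquad\rho(1+\theta+|v|)\le C\cE\ \mbox{ if }\rho\ge2r .
\end{gathered}
\end{equation}
Next, let $Z=\tau$ where $\tau\le0$, and $Z=z^{\beta/2}-1$ where $\tau\ge0$. By \eqref{H1},
\begin{equation}\label{e3}
\begin{gathered}
|\tau|,\ |z-1|\le|Z|,\qquad F(\tau)\le Z^2,\qquad\kappa(\theta)\le C(1+Z^2),\\
|\kappa(\theta)-\kappa(\Theta)|\le C\sqrt{\kappa(\theta)}\,|Z|,\qquad|\nabla Z|^2+|\nabla\tau|^2+|\Xi|^2\le C\cX .
\end{gathered}
\end{equation}
We extend $v$, $\tau$, $Z$ by zero outside $B_N$. As $\mathbb Dv=\Xi+(z-1)\mathbb DU$, the inequalities of Hardy, Sobolev, and Korn yield
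\begin{equation}\label{e4}
\|\nabla f\|_{L^2(\R^3)}^2+\|f/\ell\|_{L^2(\R^3)}^2+\|f\|_{L^6(\R^3)}^2\le CX\qquad\mbox{for }f=v,\ \tau,\ Z .
\end{equation}

\begin{Lemma}\label{LE}
Let $u$ be smooth, let $\theta\in W^{2,4}(B_N)$ be positive, and let \eqref{bc}, \eqref{A1} hold. Suppose $\int[\cM\cdot v+\cH(1-1/z)]\le0$. Then
\begin{equation}\label{EI}
X\le C_1R^2+2|J|+C_1\omega W,\qquad\mbox{where}\quad J=\int\vs\,\vj\cdot\nabla\Theta,\quad W=\int\frac{Z^2}{\ell^2},
\end{equation}
with $C_1>0$ independent of $R$, $N$, $\alpha$. In particular, $X\le2C_1R^2$ if $\alpha=0$.
\end{Lemma}

\begin{proof}
By \eqref{A1}, $\int m\cdot\nabla f=2\int\rho f$ whenever $f$ vanishes on $\partial B_N$. Since $(1-1/z)\nabla\theta=\nabla(\Theta F(\tau))+\tau\nabla\Theta$, we get
\begin{align*}
\int\cM\cdot v&=\int\Big[\rho|v|^2+(m\cdot\nabla U)\cdot v-p\Div v+\bS:\nabla v+\ep|\nabla v|^4\Big],\\
\int\cH\Big(1-\frac1z\Big)&=\int\Big[2c_v\rho\Theta F(\tau)+c_v\tau\,m\cdot\nabla\Theta+\rho(\theta-\Theta)\Div u\\
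&\qquad\quad+\Theta\kappa\nabla\log\theta\cdot\nabla\tau-\Big(1-\frac1z\Big)\big(\bS:\nabla u+\ep|\nabla v|^4\big)\Big].
\end{align*}
Testing \eqref{A1} by $\Theta\lambda$ and using $\rho\nabla\lambda=\nabla(\rho-r)-(\rho-r)\nabla\log r$, we find
\[
0=\int\Big[\rho F(-\lambda)(2\Theta-w\cdot\nabla\Theta)+\ep\nabla\rho\cdot\nabla(\Theta\lambda)+\Theta(\rho-r)(f_1+\Div v+v\cdot\nabla\log r)\Big].
\]
We add the three relations. The terms with $\Div v$ combine to $-\int r\Theta\Div v=\int v\cdot\nabla(r\Theta)$. The viscous and conductive terms produce their share of $X$, together with $\int[\bS(\theta,\nabla U):\Xi+\kappa(\theta)\nabla\Theta\cdot\nabla\tau]$. Integration by parts shows
\[
\int\big[\bS(\Theta,\nabla U):\Xi+\kappa(\Theta)\nabla\Theta\cdot\nabla\tau\big]=-\int\big[v\cdot g_2+(z-1)g_3-F(\tau)\Div(\kappa(\Theta)\nabla\Theta)\big].
\]
Writing $\tau=z-1-F(\tau)$ in the term $c_v\rho\tau\,\cD\Theta$, we arrive at $X+J+I_1+I_2+I_3+I_4\le0$, where
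\begin{align*}
I_1&=\int\Big[(\vj\cdot\nabla U)\cdot v-\big(\cE-\tfrac12\rho|v|^2\big)\cD\log\Theta-\ep\Theta\nabla\rho\cdot\nabla\log r\Big],\\
I_2&=\int\big[\Theta(\rho-r)f_1+\rho v\cdot f_2+\rho(z-1)f_3\big],\\
I_3&=\int\Big(\frac\rho r-1\Big)\big(v\cdot g_2+(z-1)g_3\big),\\
I_4&=\int\Big[\big(\bS(\theta,\nabla U)-\bS(\Theta,\nabla U)\big):\Xi+\big(\kappa(\theta)-\kappa(\Theta)\big)\nabla\Theta\cdot\nabla\tau+F(\tau)\Div(\kappa(\Theta)\nabla\Theta)\Big].
\end{align*}

The three terms in $I_1$ are bounded by $C\cX/R$, $\cX/64$, and $\cX/64+C\ep\rho\ell^{-2}$. As $\ep\int\rho\ell^{-2}\le C\ep(X+\log N)$, we have $|I_1|\le X/8+C$.

In $I_2$, we use \eqref{r1} and \eqref{e1} for the term with $f_3$ in $B_{\Lambda R}$, and the first inequality in \eqref{e2} for the other two terms there. Outside $B_{\Lambda R}$ we use \eqref{r3} and \eqref{e1}. Since $\int_{B_{\Lambda R}}r\le CR^2$ and $\int_{|y|>R}r|y|^{-4}\le C$, this gives $|I_2|\le X/8+CR^2$.

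By \eqref{e2}, the integrand of $I_3$ is at most $C\sqrt{\cE/R}\,(|v|+|Z|)/\ell$ if $\rho\le2r$, and at most $C\cE/R$ otherwise. Thus $|I_3|\le CX/\sqrt R$ by \eqref{e4}. Finally, $|I_4|\le X/8+C\omega W$ by \eqref{r2}, \eqref{e3}. This proves \eqref{EI}.

If $\alpha=0$, then $J=0$ and $\omega W\le CX/R$, and the last assertion follows.
\end{proof}

\section{Solvability of the approximate problem}\label{F}

For $\alpha>0$ we shall be able to control $J$ and $W$ only if a bound $X\le CR^2$ is already known. We therefore make $\alpha$ one of the unknowns.

\begin{Proposition}\label{PA}
For each $N$ there exist $\alpha\in[0,1]$, smooth functions $\rho>0$ and $u$, a positive $\theta\in W^{2,4}(B_N)$, and a matrix field $\bK\in L^{4/3}(B_N)$ such that \eqref{bc}, \eqref{A1} hold, and
\begin{equation}\label{app}
\cH=0,\qquad\cM=\Div\bK,\qquad\int\cM\cdot v=0,\qquad\|\bK\|_{L^{4/3}}\big(1+\|\nabla u\|_{L^4}\big)\le\ep .
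\end{equation}
Moreover, $X\le4C_1R^2$, and $\alpha=1$ whenever $X\le2C_1R^2$.
\end{Proposition}

\begin{proof}
The constants in this proof may depend on $N$. Let $V_1\subset V_2\subset\dots$ be finite--dimensional subspaces of $C_c^\infty(B_N;\R^3)$ whose union is dense in $W^{1,4}_0$, and let $P_k$ be the $L^2$ projection onto $V_k$. Let $\Gamma:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,2C_1R^2]$ and to $0$ on $[4C_1R^2,\infty)$. The function $Q(\theta)=\int_1^\theta\kappa(\xi)\xi^{-1}{\rm d}\xi$ is a diffeomorphism of $(0,\infty)$ onto $\R$.

{\bf Step 1: Fixed point.} Let $v\in V_k$, $\alpha\in\R$, and let $q\in C^1(\Ov{B_N})$ vanish on the boundary. We form $[r,U,\Theta]$ with $\alpha$ projected onto $[0,1]$. We define $u=U+v$, $Q(\theta)=Q(\Theta)+q$, and let $\rho$ solve \eqref{bc}, \eqref{A1}. Set
\[
\mathcal T(v,q,\alpha)=\big(v-P_k\cM,\ \tilde q,\ \Gamma(X)\big),
\]
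where $\tilde q$ vanishes on $\partial B_N$ and solves
\[
-\Div(\theta\nabla\tilde q)=\Div(\theta\nabla Q(\Theta))+\bS:\nabla u+\ep|\nabla v|^4-c_vm\cdot\nabla\theta-p\Div u .
\]
By the $W^{2,4}$ elliptic estimates, $\mathcal T$ is continuous and compact. According to the Leray--Schauder theorem \cite[Theorem 11.3]{GT}, it has a fixed point provided the solutions of $(v,q,\alpha)=\gamma\mathcal T(v,q,\alpha)$, $0<\gamma\le1$, form a bounded set. Such a solution satisfies
\[
\gamma P_k\cM=-(1-\gamma)v,\qquad\gamma\cH=(1-\gamma)\Div(\theta\nabla q),\qquad\alpha=\gamma\Gamma(X).
\]
If $X>4C_1R^2$, then $\alpha=0$, $\Theta=1$, and $\theta\nabla q=\kappa\nabla\theta$. In that case $\int[\cM\cdot v+\cH(1-1/z)]\le0$, and Lemma \ref{LE} gives a contradiction. Hence $X\le4C_1R^2$.

Consequently $v$, $\theta$, $\theta^{\beta/2}$, and $\sqrt\rho$ are bounded in $W^{1,2}$, uniformly in $k$ and $\gamma$. Starting from $\rho\in L^3$, $w\in L^6$, elliptic estimates for \eqref{A1} bound $\rho$ successively in $W^{1,2}$, $W^{1,3}$, $W^{1,5}$, and $W^{2,2}$, with the same uniformity. For fixed $k$, the functions $u$ and $\rho$ are bounded in $C^1$. Then $K=\int_0^\theta\kappa$ is bounded in $L^1$, and, since $\theta\le CK$ and $|\nabla\theta|\le C|\nabla K|$, it solves
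\[
-\Delta K+\mathbf b\cdot\nabla K+cK=f,\qquad|\mathbf b|+|c|\le C,\quad0\le f\le C(1+K).
\]
This bounds $K$ in $W^{2,4}$. Moreover, $K$ is a supersolution for $-\Delta+\mathbf b\cdot\nabla+|c|$. Comparison with $\delta e^{Ay_1}$, for $A$ large and $\delta>0$ small, bounds $K$ away from zero. Thus $q$ is bounded in $C^1$, and a fixed point exists. It satisfies $P_k\cM_k=0$, $\cH_k=0$, $\alpha_k=\Gamma(X_k)$, and $X_k\le4C_1R^2$.

{\bf Step 2: Choice of $k$.} Along a subsequence, $\alpha_k$ converges and $\theta_k$, $m_k$, $p_k$ converge strongly in $L^5$. The identity $\int\cM_k\cdot v_k=0$ bounds $v_k$ in $W^{1,4}_0$, so we may assume $v_k\to v$ weakly in $W^{1,4}_0$ and uniformly. Take $\hat v_k\in V_k$ converging to $v$ strongly in $W^{1,4}_0$. From $\int\cM_k\cdot(v_k-\hat v_k)=0$ and the positivity of the viscous form we deduce
\[
\limsup_{k\to\infty}\int\big(|\nabla v_k|^2\nabla v_k-|\nabla\hat v_k|^2\nabla\hat v_k\big):\nabla(v_k-\hat v_k)\le0 .
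\]
Therefore $v_k\to v$ strongly in $W^{1,4}_0$, and $\cM_k$ converges strongly in $W^{-1,4/3}$. The limit annihilates every $V_i$, so it is zero. Hence $\cM_k=\Div\bK_k$ with $\|\bK_k\|_{L^{4/3}}\to0$, and the fixed point with $k$ large enough has all the required properties.
\end{proof}

We record the balance laws satisfied by these solutions. Put
\[
\bG=\ep|\nabla v|^2\nabla v+\bK,\qquad\bT=\rho w\otimes w+p\,\bI,\qquad\bA=\bS+\bG+\ep w\otimes\nabla\rho .
\]
Combining \eqref{A1} and \eqref{app}, we obtain
\begin{gather}
\Div\bT=\Div\bA-2\rho w-m,\label{C1}\\
\Div\big(mE+pu-\bG^tu-\bS u-\kappa\nabla\theta\big)+2\rho E=-\ep|\nabla v|^2\nabla v:\nabla U-\bK:\nabla u,\label{C2}\\
\Div\big(ms+\ep\nabla\rho-\kappa\nabla\log\theta\big)+2\rho s+\rho=\sigma_\ep\equiv\sigma+\ep\frac{|\nabla v|^4}\theta+\ep\frac{|\nabla\rho|^2}\rho .\label{C3}
\end{gather}
For \eqref{C3}, divide $\cH=0$ by $\theta$ and use $m\cdot\nabla\log\rho=\rho(1-\Div u)+\ep\Delta\rho-\ep|\nabla\rho|^2/\rho$.

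\section{Uniform bounds}\label{U}

Throughout this section $[\rho,u,\theta]$ is a solution from Proposition \ref{PA}, so that $X\le CR^2$. We prove the following improvement.

\begin{Proposition}\label{PU}
If $R$ is large enough and $N\ge N_0(R)$, then $X\le2C_1R^2$, and consequently $\alpha=1$.
\end{Proposition}

\subsection{Energy bounds}

Let $R\le L\le N$. As $\sigma_\ep\le C\big(\cX+(1+Z^2)\ell^{-2}\big)$, relations \eqref{e1}--\eqref{e4} imply
\begin{equation}\label{b1}
\int_{B_L}\big[\sigma_\ep+\rho(1+E+|\vs|)\big]\le CL^2,
\end{equation}
\begin{equation}\label{b2}
\big\|\big(u,\log\theta,\theta,\theta^{\beta/2},\sqrt{\ep\rho}\big)\big\|_{W^{1,2}(B_L)}+\|(\rho\log\rho,\rho s)\|_{L^1(B_L)}\le CL^C .
\end{equation}
Furthermore,
\begin{equation}\label{b3}
|\bS|\le C(1+\theta)\sqrt\sigma,\qquad\ep|\nabla v|^3\le\ep^{1/4}(\theta\sigma_\ep)^{3/4},\qquad\ep|\nabla\rho|\le\sqrt{\ep\rho}\,\sqrt{\sigma_\ep}.
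\end{equation}
By H\"older's inequality and the embedding $W^{1,2}\subset L^6$,
\begin{equation}\label{b4}
\|\bS\|_{L^{3/2}(B_L)}+\|\bA\|_{L^{8/7}(B_L)}+\|(\bT,\rho w,m)\|_{L^1(B_L)}\le CL^C .
\end{equation}

\subsection{Pressure estimates}

\begin{Lemma}\label{LC}
Let $D\subset B_1$ be measurable, $0<|D|\le1/27$. There is a convex function $\phi\in C^{1,1}(\R^3)$ such that
\[
|\nabla\phi|\le|D|^{1/3},\qquad\tfrac12 1_D\le\Delta\phi\le1 .
\]
\end{Lemma}

\begin{proof}
Set $a=|D|^{1/3}$, $f=\frac121_D$, and $g=a\sqrt{1+|y|^2}$, so that $\Delta g\le3a\le1$. Let $\mathcal S$ be the class of convex functions $\psi\le g$ on $\R^3$ with $\Delta\psi\ge f$ in the sense of distributions.

By Brenier's theorem \cite{Br}, there is a convex function $\psi_0$ whose gradient maps the Lebesgue measure on $D$ to the Lebesgue measure on the centered ball of the same volume. It can be taken $a$--Lipschitz on $\R^3$, with $\psi_0(0)=0$. The absolutely continuous part of its Hessian has determinant $1$ a.e. in $D$, see McCann \cite[Theorem 4.4]{Mc}. Hence $\Delta\psi_0\ge3\cdot1_D$, and $\psi_0\in\mathcal S$.

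Let $\phi=\sup\mathcal S$. This function is convex and lies below $g$, so it is $a$--Lipschitz. The function $\phi-\Delta^{-1}f$ is a continuous supremum of subharmonic functions, and therefore $\phi\in\mathcal S$.

For $h>0$, let $G_h$ be the kernel of $(1-h\Delta)^{-1}$, an exponentially decaying probability density, and put $\phi_h=G_h*\phi-h$. Then $\phi_h$ is convex,
\[
\phi_h\le G_h*g-h=g+h(G_h*\Delta g-1)\le g,\qquad\Delta\phi_h=1+\frac{\phi_h-\phi}h .
\]
In the open set $\{\phi_h>\phi-h/2\}$, both $\phi$ and $\phi_h$ have Laplacian at least $f$, and so does their maximum. In the open set $\{\phi_h<\phi\}$, the maximum equals $\phi$. These two sets cover $\R^3$, so $\max\{\phi,\phi_h\}\in\mathcal S$. Thus $\phi_h\le\phi$, which means $\Delta\phi_h\le1$. Letting $h\to0$ we get $\Delta\phi\le1$, and by convexity $0\le\nabla^2\phi\le\bI$.
\end{proof}

We test \eqref{C1} by $\chi\nabla\phi$, where $0\le\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. We have $\bT:\nabla^2\phi\ge p\Delta\phi$ and
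\[
\int_{B_2}|\nabla^2\phi|^8\le C\int_{B_2}\Delta\phi\le C|D|^{1/3}.
\]
Therefore
\[
\int_Dp\le C|D|^{1/24}\Big(\|\bA\|_{L^{8/7}(B_2)}+\|(\bT,\rho w,m)\|_{L^1(B_2)}\Big)
\]
for all measurable $D\subset B_1$, the case $|D|>1/27$ being trivial. Applied to the level sets of $p$, this is a bound in weak $L^{24/23}(B_1)$. The argument is translation invariant. Covering $B_L$ by unit balls and using \eqref{b4}, we conclude that
\begin{equation}\label{P}
\int_{B_L}p^{25/24}\le CL^C\qquad\mbox{for }R\le L\le N/2 .
\end{equation}

\subsection{The rarefied region, estimate of $W$}

Choose $c_0>0$, independent of $R$ and $\alpha$, with $2c_0\le\ell r$. Set $q=\ell\rho/c_0$ and $\xi=(1-q)^+$; the latter vanishes near $\partial B_N$. For large $R$,
\[
1-\Div U+\frac{\cD\ell}\ell=\frac{R+U\cdot y/|y|}\ell-\Div U\ge0 .
\]
Hence \eqref{A1} implies $w\cdot\nabla q\ge-q(|\Div v|+|v|/\ell)+\ep\ell\Delta\rho/c_0$. We multiply by $-2\xi$ and integrate. Since $\int w\cdot\nabla\xi^2=\int(3-\Div u)\xi^2$, we get
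\[
2\int\xi^2\le3\int\xi\Big(|\Div v|+\frac{|v|}\ell\Big)+\frac{2\ep}{c_0}\int\nabla(\xi\ell)\cdot\nabla\rho .
\]
Where $\xi>0$, we have $c_0^{-1}\nabla(\xi\ell)\cdot\nabla\rho=-|\nabla q|^2+\nabla q\cdot\nabla\ell/\ell-\xi q/\ell^2\le\ell^{-2}$. Also $\ep\int_{B_N}\ell^{-2}\le4\pi$. Thus $\int\xi^2\le CR^2$, and
\[
|\mathcal V|\le CR^2,\qquad\mbox{where}\quad\mathcal V=\{y\in B_N:\ \ell\rho<c_0/2\}.
\]

For $a\ge1$, let $\mathcal G=\{y\in B_N\setminus\mathcal V:\ |\tau|\le a\}$. On $\mathcal G$ we have $Z^2\le C_a\ell\cE$, while $\cE\ge a/(C\ell)$ on $B_N\setminus(\mathcal G\cup\mathcal V)$. Consequently,
\[
W\le C_aR+\|Z\|_{L^6}^2\Big(\int_{B_N\setminus\mathcal G}\ell^{-3}\Big)^{2/3}\le C_aR+CR^2\Big(\frac1R+\frac1a\Big)^{2/3}.
\]
As $a$ is arbitrary,
\begin{equation}\label{W}
W=o(R^2)\quad\mbox{as }R\to\infty,\mbox{ uniformly in }N.
\end{equation}

\subsection{The entropy flux, estimate of $J$}

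We need a borderline trace inequality. Its first part is classical, cf. Maz'ya \cite{Ma}.

\begin{Lemma}\label{LT}
Let $L\ge2$, $0<\delta\le1$, and $h\in W^{1,2}(\R^3)$.

{\rm(i)} Let $\nu\ge0$ be a measure on $B_L$ with density at most $M\delta^{-2}$, and suppose that every ball of radius $d$ has measure at most $Md$. Then
\[
\int h^2\,{\rm d}\nu\le CM\log(L/\delta)\,\|\nabla h\|_{L^2}^2 .
\]

{\rm(ii)} Let $h_\delta$ denote the average of $h$ over balls of radius $\delta$. Let $O\subset B_L$ be an open set on which $|h_\delta|>k>0$, and let $f:O\to\R$ be $M$--Lipschitz. Then
\[
|f(O)|\le CMk^{-2}\log(L/\delta)\,\|\nabla h\|_{L^2}^2 .
\]
\end{Lemma}

\begin{proof}
(i) We may assume $\nu\ne0$ and $h\in C_c^\infty$. The Newtonian potential $P$ of $\nu$ satisfies
\[
0<P\le CM\int_0^\infty\min\{d^3\delta^{-2},d,L\}\,d^{-2}\,{\rm d}d\le CM\log(L/\delta).
\]
It remains to note that $\int h^2P^{-1}{\rm d}\nu=\int\nabla P\cdot\nabla(h^2/P)\le\int|\nabla h|^2$.

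(ii) Let $O'\subset O$ be compact. To each point of $f(O')$ assign its lexicographically least preimage in $O'$. This is a Borel map; let $\nu$ be the image of the Lebesgue measure under it. A ball of radius $d$ has $\nu$--measure at most $2Md$. The average $\nu_\delta$ has the same property, and its density is at most $CM\delta^{-2}$. Now
\[
k^2|f(O')|\le\int h_\delta^2\,{\rm d}\nu\le\int h^2\,{\rm d}\nu_\delta .
\]
We apply (i) in $B_{2L}$ and exhaust $O$ by compact sets.
\end{proof}

\subsubsection{Exceptional sets}

Let $L\in\{R/2,R,2R,\dots,N/8\}$, $\cA_L=\{L<|y|<2L\}$, and $k=L^{3/2}$. In $\cA_L$ we have $\rho e^{|\lambda|/50}\le CL(1+\rho^{51/50})$ and $\rho\le Cpe^{|\tau|}$. As $51/50<25/24$, Young's inequality provides $A=A(c_v)\ge1$ such that
\begin{equation}\label{x1}
\rho e^{|\vs|/50}\le CL\big(p^{25/24}+e^{A|\tau|}\big)\quad\mbox{in }\cA_L .
\end{equation}
Define the open set
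\[
O_L=\bigcup_{i\ge0}\big\{y\in\cA_L:\ |\tau_{d_i}(y)|>2^ik\big\},\qquad d_i=\exp(-2^{i+1}Ak).
\]
Summing the bounds from Lemma \ref{LT}(ii), we get
\begin{equation}\label{x2}
|f(O_L)|\le CMR^2L^{-3/2}\quad\mbox{for any $M$--Lipschitz }f:\cA_L\to\R .
\end{equation}

On the part of $\cA_L\setminus O_L$ where $2^{i+1}k<|\tau|\le2^{i+2}k$, we have $|\tau-\tau_{d_i}|\ge2^i$ and $e^{A|\tau|}\le d_i^{-2}$. By Poincar\'e's inequality, this part has measure at most $C4^{-i}d_i^2R^2$. Hence
\[
\int_{\cA_L\setminus O_L}e^{A|\tau|}\le CL^3e^{2Ak}.
\]
If $|\vs|>300Ak$, then $\vs^2\le Ce^{-3Ak}e^{|\vs|/50}$. By \eqref{P} and \eqref{x1}, the integral of $\rho\vs^2$ over such points of $\cA_L\setminus O_L$ is at most $CL^Ce^{-Ak}\le C$. At the remaining points $\rho\vs^2\le Ck\cE$ by \eqref{e2}. Since $|\vj|^2\le C\rho\cX$, we obtain
\begin{equation}\label{x3}
\int_{\cA_L\setminus O_L}|\vs\,\vj|\le CR^2L^{3/4}.
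\end{equation}

By \eqref{x2}, the radii $|y|$, $y\in O_L$, form an open set of measure at most $L/2$ if $R$ is large. Thus there is a radial Lipschitz function $0\le\gamma_L\le1$, equal to $0$ in $B_L$ and to $1$ outside $B_{2L}$, with $|\nabla\gamma_L|\le2/L$ and $\nabla\gamma_L=0$ in $O_L$. We set $\psi_L=\gamma_{L/2}-\gamma_L\ge0$. As $\nabla\Theta=0$ in $B_R$,
\begin{equation}\label{x4}
J=\sum_{L=R,2R,\dots,N/8}\int\psi_L\,\vs\,\vj\cdot\nabla\Theta+\int\gamma_{N/8}\,\vs\,\vj\cdot\nabla\Theta .
\end{equation}

\subsubsection{Contribution of one shell}

Fix $L$ in the sum. Put $\cA=\cA_{L/2}\cup\cA_L$ and
\[
\cI=\Theta(O_{L/2}\cup O_L),\qquad\zeta(y)=\big|\cI\cap(0,\Theta(y))\big| .
\]
The function $\Theta$ is $C/L$--Lipschitz on $\cA$. By \eqref{x2} and the chain rule,
\begin{equation}\label{x5}
0\le\zeta\le CR^2L^{-5/2},\qquad\nabla\zeta=1_{\cI}(\Theta)\nabla\Theta\quad\mbox{a.e.}
\end{equation}
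It follows that
\begin{equation}\label{x6}
\int\psi_L|\nabla\zeta|^2=\int\psi_L\nabla\Theta\cdot\nabla\zeta=-\int\zeta\Div(\psi_L\nabla\Theta)\le CR^2L^{-3/2}.
\end{equation}
The gradient of $\Theta-\zeta$ vanishes a.e. in $O_{L/2}\cup O_L$, so \eqref{x3} gives
\begin{equation}\label{x7}
\Big|\int\psi_L\,\vs\,\vj\cdot\nabla(\Theta-\zeta)\Big|\le CR^2L^{-1/4}.
\end{equation}

The part with $\nabla\zeta$ is recovered from the entropy balance. We rewrite \eqref{C3} as
\[
\Div\big(\vs\,\vj+\rho\vs(U-y)+\mathbf q\big)=\Sigma,
\]
where $\mathbf q=\ep\nabla\rho-\kappa\nabla\log\theta$ and $\Sigma=\sigma_\ep-\rho-2\rho\vs-m\cdot\nabla s(r,\Theta)$. By \eqref{e2} and \eqref{e3},
\begin{equation}\label{x8}
|\mathbf q|\le C\Big(\cX+(1+|Z|)\sqrt\cX+\frac{1+Z^2}\ell\Big).
\end{equation}
Together with \eqref{e4} and \eqref{b1}, this yields
\[
\int_\cA|\Sigma|\le CL^2,\qquad\int_\cA|\rho\vs(U-y)+\mathbf q|\le CL^3 .
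\]
We use the test function $\psi_L\zeta$. Since $\nabla\psi_L=0$ in $O_{L/2}\cup O_L$, relations \eqref{x3} and \eqref{x5} imply
\begin{equation}\label{x9}
\Big|\int\psi_L\,\vs\,\vj\cdot\nabla\zeta\Big|\le\int\psi_L\big(\rho|\vs|\,|\cD\zeta|+|\mathbf q||\nabla\zeta|\big)+CR^2L^{-1/2}.
\end{equation}
Here $|\cD\zeta|\le\min\{\delta_0,CL|\nabla\zeta|\}$ and $|\nabla\zeta|\le C/\ell$. By \eqref{e1} and \eqref{x8}, the expression in parentheses does not exceed
\[
C_0\delta_0\cE+C\Big(\sqrt{L\cX}+\frac1L\Big)|\nabla\zeta|+C\Big(\frac\cX L+\frac{|Z|}\ell\sqrt\cX+\frac{Z^2}{\ell^2}\Big).
\]
By \eqref{x6}, the middle term contributes at most $CR^2L^{-1/4}$. Adding \eqref{x7} and \eqref{x9} over all $L$, we find that the sum in \eqref{x4} is bounded in absolute value by
\[
\frac X{64}+C\big(R^{7/4}+R\sqrt W+W\big).
\]

\subsubsection{The outer shell, proof of Proposition \ref{PU}}

Since $r\ge1/(CN)$ in $B_N$, distinguishing the cases $\rho\lessgtr1$, $|\tau|\lessgtr1$ gives
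\[
\rho\vs^2\le C\big(\cE\log^2N+\tau^6+\rho^{3/2}1_{\rho>1}\big).
\]
The function $f=(\sqrt\rho-2^{-1/2})^+$ vanishes on $\partial B_N$, and $\|f\|_{L^2}^2\le CX$, $\|\nabla f\|_{L^2}^2\le CNX$. Thus $\int_{\rho>1}\rho^{3/2}\le C\|f\|_{L^3}^3\le C(R)N^{3/4}$. The last term in \eqref{x4} is therefore at most
\[
\frac{CR}N\Big(\int\rho\vs^2\Big)^{1/2}\le C(R)N^{-5/8}\le1\qquad\mbox{for }N\ge N_0(R).
\]
In view of \eqref{W}, inequality \eqref{EI} becomes $X\le C_1R^2+X/32+o(R^2)$. Proposition \ref{PU} follows.

\section{Asymptotic limit}\label{L}

We fix $R$ as in Proposition \ref{PU} and let $N=2^nR\to\infty$. The approximate solutions carry the index $n$, the reference state is the one with $\alpha=1$, and constants may now depend on $R$. By \eqref{b1}--\eqref{b4}, along a subsequence,
\[
\begin{gathered}
(u_n,\log\theta_n,\theta_n^{\beta/2})\to(u,\log\theta,\theta^{\beta/2})\ \mbox{ weakly in }W^{1,2}_\loc\mbox{ and a.e.},\\
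\rho_n\to\rho\ \mbox{ weakly in }L^1_\loc,
\end{gathered}
\]
and $v=u-U\in L^6(\R^3)$. We may assume that $\rho_n$ generates a Young measure. A bar denotes the mean value with respect to it, and $\cov(b_1,b_2)=\Ov{b_1b_2}-\Ov{b_1}\,\Ov{b_2}$.

We repeatedly use the following consequence of Egorov's theorem: if $f_n\to f$ weakly in $L^1_\loc$, $g_n\to g$ a.e., and $f_ng_n$ is locally equi--integrable, then $f_ng_n\to fg$ weakly in $L^1_\loc$. In particular, $\bS_n$, $\kappa(\theta_n)\nabla\theta_n$, $\kappa(\theta_n)\nabla\log\theta_n$, and $\bS_nu_n$ are bounded in $L^{6/5}_\loc$ and converge weakly to the expected limits. As $\sqrt{\ep\rho_n}\to0$ in $L^q_\loc$ for $q<6$, \eqref{b3} gives
\begin{equation}\label{err}
\ep\nabla\rho_n,\quad\ep|\nabla v_n|^3,\quad\bG_n,\quad\bA_n-\bS_n\ \to0\quad\mbox{in }L^{8/7}_\loc .
\end{equation}
Finally, $p_n$ is bounded in $L^{25/24}_\loc$ by \eqref{P}.

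\subsection{Equi--integrability of the momentum flux}\label{S}

Set $h_n=|u_n|+|\log\theta_n|$ and fix a cube $\mathcal Q=(-M,M)^3$. For $l\ge1$ and $i=1,2,3$, let
\[
\cI_{n,i}=\Big\{\xi\in(-M,M):\ \int_{\mathcal Q\cap\{y_i=\xi\}}\big(h_n^2+|\nabla h_n|^2\big)>l\Big\},\qquad\mbox{so that}\quad|\cI_{n,i}|\le\frac Cl .
\]
Trudinger's inequality on the remaining two--dimensional sections yields
\[
\int_{\mathcal Q\cap\{y_i\notin\cI_{n,i}\}}e^{Ah_n}\le C(A,l)\quad\mbox{for every }A>0 .
\]
We call a sequence $\mathbf F_n$ \emph{tame} if $|\mathbf F_n|e^{-Ah_n}$ is bounded in $L^q_\loc$ for some $A$ and some $q>1$. By H\"older's inequality, for any tame sequence and fixed $l$,
\begin{equation}\label{tame}
\mathbf F_n1_{y_i\notin\cI_{n,i}}\ \mbox{ is equi--integrable in }\mathcal Q .
\end{equation}

The sequence $\bT_n$ is tame, because $|\bT_n|\le Cp_ne^{h_n}$ locally. It is therefore equi--integrable outside $\cI_{n,1}\times\cI_{n,2}\times\cI_{n,3}$. To treat this product set, we test the $i$--th component of \eqref{C1} by $\chi(y)\,|\cI_{n,i}\cap(-\infty,y_i)|$, where $0\le\chi\in C_c^\infty(\mathcal Q)$. By \eqref{b4},
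\[
\int_{y_i\in\cI_{n,i}}\chi\,(\bT_n)_{ii}\le Cl^{-1/8}.
\]
Since $\bT_n$ is positive semidefinite, the integral of $\chi|\bT_n|$ over the product set is at most $Cl^{-1/8}$. As $l$ is arbitrary, $\bT_n$ is locally equi--integrable.

We may now pass to the limit in \eqref{A1} and \eqref{C1}:
\begin{equation}\label{lim}
\Div(\rho w)+2\rho=0,\qquad\Div\bT=\Div\bS-3\rho w,\qquad\bT=\rho w\otimes w+\rho\theta\,\bI .
\end{equation}
These two equations imply \eqref{w2}.

\subsection{Effective viscous flux}

Let $a(\theta)=\theta/(\frac43\mu(\theta)+\eta(\theta))$, a positive bounded function. We claim that the identity of Lions \cite{Li} holds in the form
\begin{equation}\label{evf}
b(\rho_n)\Div u_n\to\Ov b\Div u+a(\theta)\cov(\rho,b)\quad\mbox{weakly in }L^2_\loc
\end{equation}
for any bounded continuous $b$.

Fix a ball $B$ and $\varphi\in C_c^\infty(B)$. Set $b_n=1_B(b(\rho_n)-\Ov b)$ and $Y_n=\nabla\Delta^{-1}b_n$. Then $\nabla Y_n$ is bounded in $L^q(\R^3)$ for all $1<q<\infty$, and $Y_n\to0$ uniformly in $B$. Since $\bT_n$ is merely equi--integrable, we use the Lipschitz truncation, cf. \cite{AcFu}. On the subset of $B$ where the maximal function of $|\nabla Y_n|$ is at most $l$, the field $Y_n$ is $Cl$--Lipschitz. The complement has measure at most $C_ql^{-q}$ for every $q>1$. Extending from this subset, we obtain fields $Y_n^l$ with
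\[
|\nabla Y_n^l|\le Cl,\qquad\|\nabla(Y_n-Y_n^l)\|_{L^{25}(B)}\le\frac Cl,\qquad Y_n^l\to0\mbox{ uniformly in $B$ as }n\to\infty .
\]

Testing \eqref{C1} by $\varphi Y_n^l$ and using \eqref{err}, we get $\int\varphi(\bT_n-\bS_n):\nabla Y_n^l\to0$. The equi--integrable sequence
\[
(\rho_nw_n\cdot\nabla)Y_n^l=\Div(Y_n^l\otimes m_n)+2\rho_nY_n^l+\ep(\nabla\rho_n\cdot\nabla)Y_n^l
\]
tends to zero in the sense of distributions, hence weakly in $L^1(B)$. Its product with $w_n$ is equi--integrable, so $\rho_nw_n\otimes w_n:\nabla Y_n^l\to0$ weakly in $L^1(B)$ as well. As $p_n\bI-\bS_n$ is bounded in $L^{25/24}(B)$, we can let $l\to\infty$ and obtain
\[
\int\varphi\,\big(p_nb_n-\bS_n:\nabla Y_n\big)\to0 .
\]
The matrix $\nabla Y_n$ is symmetric, whence
\[
\bS_n:\nabla Y_n=\big(\tfrac43\mu+\eta\big)(\theta_n)\,b_n\Div u_n+2\mu(\theta_n)\Div\big(Y_n\cdot\nabla u_n-Y_n\Div u_n\big).
\]
The last divergence equals $\nabla u_n:\nabla Y_n-b_n\Div u_n$ and tends to zero weakly in $L^{3/2}(B)$. The viscosities converge strongly in $L^3(B)$, and $p_nb_n\to\theta\cov(\rho,b)$ weakly in $L^1(B)$. This proves \eqref{evf}.

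\subsection{Renormalized equation of continuity}

We adapt the method of Feireisl \cite{Fe}; for its formulation in terms of covariances see also \cite{LZ}. Only a weighted $L^2$ bound on the density oscillations is available here. Let $T$ be smooth and concave, with $T(\xi)=\xi$ for $\xi\le1$ and $T(\xi)=2$ for $\xi\ge3$. For $k=3^i$, $i\ge1$, put
\[
T_k(\xi)=kT(\xi/k),\qquad t_k(\xi)=T_k(\xi)-\xi T_k'(\xi).
\]
The functions $t_k$ are uniformly Lipschitz, vanish on $[0,k]$, and satisfy $0\le t_k\le T_k$.

Let $d_n=\operatorname{tr}\Xi_n=\Div u_n-z_n\Div U$, with weak limit $d$. The lower bound on $\eta$ in \eqref{H1} gives $\int_{B_N}d_n^2/a(\theta_n)\le C$, and hence $\int_{\R^3}d^2/a(\theta)\le C$. Since $T_k$ is non--decreasing and $1$--Lipschitz, \eqref{evf} implies, for any ball $B$,
\[
\int_Ba\cov(T_k,T_k)\le\int_Ba\cov(\rho,T_k)=\lim_{n\to\infty}\int_B\big(T_k(\rho_n)-\Ov{T_k}\big)d_n\le C\Big(\int_Ba\cov(T_k,T_k)\Big)^{1/2},
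\]
with $C$ independent of $B$ and $k$. By Fatou's lemma, the variance $V=\cov(\rho,\rho)$ satisfies
\begin{equation}\label{V}
\int_{\R^3}a(\theta)V<\infty .
\end{equation}

Multiplying \eqref{A1} by $b'(\rho_n)$ we get
\begin{equation}\label{ren}
\Div(b(\rho_n)w_n)+2b(\rho_n)+\big(\rho_nb'(\rho_n)-b(\rho_n)\big)(\Div u_n-1)=\ep\Delta b(\rho_n)-\ep b''(\rho_n)|\nabla\rho_n|^2 .
\end{equation}
For $b=T_k$, the limit $n\to\infty$ reads
\[
\Div(\Ov{T_k}w)+2\Ov{T_k}=\Ov{t_k}(\Div u-1)+a\cov(\rho,t_k)+\mathfrak m_k,
\]
where $\mathfrak m_k\ge0$ is a measure. We have $\sum_k\mathfrak m_k(\R^3)<\infty$, because $|T_k''(\xi)|\le C\xi^{-1}1_{(k,3k)}(\xi)$ and $\ep\int|\nabla\rho_n|^2/\rho_n\le C$.

Let $b\in C^1[0,\infty)$ with $b'$ compactly supported. As $\Ov{T_k}$ is bounded and $w\in W^{1,2}_\loc$, the regularization lemma of DiPerna and Lions \cite{DL} applies. It shows that the left--hand side of \eqref{w1}, with $\Ov{T_k}$ in place of $\rho$, equals
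\[
b'(\Ov{T_k})\big[\Ov{t_k}(\Div u-1)+a\cov(\rho,t_k)\big]
\]
up to a measure of total variation at most $\|b'\|_\infty\mathfrak m_k(\R^3)$. The displayed expression is dominated by $C(1+|\Div u|+aV)$, since $\Ov{t_k}\le\Ov{T_k}$ and $|\cov(\rho,t_k)|\le CV$. It tends to zero as $k\to\infty$ at a.e. point, as $V<\infty$ a.e. Because $\Ov{T_k}\to\rho$ a.e., we obtain \eqref{w1}.

\subsection{Compactness of the density}

Let $H_k(\xi)=\xi\int_1^\xi T_k(\xi')\xi'^{-2}{\rm d}\xi'$. This function is convex, equals $\xi\log\xi$ on $[0,k]$, is affine on $[3k,\infty)$, and satisfies
\[
\xi H_k'-H_k=T_k,\qquad H_k''=T_k'/\xi .
\]
Thus $\Psi_k=\Ov{H_k}-H_k(\rho)$ is non--negative, bounded for each $k$, and non--decreasing in $k$. Moreover,
\[
\Psi_k\le\Ov{\rho\log\rho}-\rho\log\rho\le\Ov{\rho\log(\rho/r)-\rho+r}\in L^1(\R^3).
\]
By approximation, \eqref{w1} holds for $b=H_k$. We subtract it from the limit of \eqref{ren} with $b=H_k$. Using \eqref{evf}, $\cov(\rho,T_k)\ge0$, and $T_k(\rho)\ge\Ov{T_k}$, we find
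\begin{equation}\label{psi}
\Div(\Psi_kw)+2\Psi_k\le\big(T_k(\rho)-\Ov{T_k}\big)|\Div u| .
\end{equation}
Since $|\Div u|\le|d|+C\theta$, the right--hand side is dominated by
\[
\sqrt V\,|d|+C\theta\,\Ov{(\rho-1)^+}.
\]
This function is integrable over $\R^3$: the first term by \eqref{V}, the second by the last inequality in \eqref{e2}.

We test \eqref{psi} by $\chi(y/L)$, where $0\le\chi\in C_c^\infty(B_2)$ equals $1$ in $B_1$. The flux term is at most $C\int_{|y|>L}\Psi_k(1+|v|)$. It vanishes as $L\to\infty$, since $\Psi_k\in L^1\cap L^\infty$ and $v\in L^6$. Consequently, by dominated convergence,
\[
2\int_{\R^3}\Psi_k\le\int_{\R^3}\big(T_k(\rho)-\Ov{T_k}\big)|\Div u|\to0\quad\mbox{as }k\to\infty .
\]
By monotonicity, $\Psi_k=0$ for all $k$. As $H_k$ is strictly convex on $[0,k]$, the Young measure is a Dirac mass. Along a subsequence,
\begin{equation}\label{strong}
\rho_n\to\rho\ \mbox{ a.e.},\qquad(\rho_n,\rho_nE_n)\to(\rho,\rho E)\ \mbox{ in }L^1_\loc .
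\end{equation}
In particular, $\int_{\R^3}\cE<\infty$, $\rho s\in L^1_\loc$, and $p\in L^{25/24}_\loc$ by Fatou's lemma. Weak lower semicontinuity gives $\int\varphi\sigma\le\liminf\int\varphi\sigma_n<\infty$ for $0\le\varphi\in C_c(\R^3)$.

\subsection{Integrability of the energy and entropy fluxes}

Fix a ball $B$, and let $0\le\chi\in C_c^\infty(\R^3)$ equal $1$ on $B$. Put $\Pi=\operatorname{tr}\bT=\rho|w|^2+3p$ and $h=|u|+|\log\theta|$. We show that
\begin{equation}\label{LlogL}
\int_B\Pi\,(h+\log^+\Pi)<\infty .
\end{equation}

We start with a potential estimate of the type used in \cite{FGS}, \cite{PS}, \cite{PW}. For $y_0\in\R^3$ and $\delta>0$, consider the field $(y-y_0)/\max\{\delta,|y-y_0|\}$. Its gradient is positive semidefinite, equals $\bI/\delta$ for $|y-y_0|<\delta$, and is bounded by $C/|y-y_0|$. We multiply the field by $\chi$ and use it as a test function in \eqref{lim}. By \eqref{b3} and Hardy's inequality,
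\begin{equation}\label{Mor}
\frac1\delta\int_{|y-y_0|<\delta}\chi\Pi\le C+C\int\sqrt\sigma\,\frac{\chi(1+\theta)}{|y-y_0|}\le C,
\end{equation}
uniformly in $y_0$ and $\delta$.

In $B$ we have $\Pi\le Cpe^h$. Where $100h\le\log\Pi$, this gives $\Pi^{0.99}\le Cp$, and the integrand in \eqref{LlogL} is at most $C(1+p^{25/24})$. Elsewhere $\log^+\Pi\le100h$. It therefore suffices to sum the integrals of $\Pi h$ over the sets
\[
D_i=\big\{y\in B:\ 2^i<h\le2^{i+1},\ \Pi\le\exp(100\cdot2^{i+1})\big\},\qquad i\ge1 .
\]
The function $h^{(i)}=\min\{(h-2^{i-1})^+,2^{i-1}\}$ equals $2^{i-1}$ on $D_i$. Thanks to \eqref{Mor}, Lemma \ref{LT}(i) applies to $\nu=\Pi1_{D_i}{\rm d}y$ with $\log(1/\delta)=100\cdot2^i$. It gives
\[
4^i\int_{D_i}\Pi\le C2^i\|\nabla(\chi h^{(i)})\|_{L^2}^2,\qquad\mbox{whence}\quad\int_{D_i}\Pi h\le C\|\nabla(\chi h^{(i)})\|_{L^2}^2 .
\]
The right--hand side is summable, because $\sum_ih^{(i)}\le h$, $\sum_i|\nabla h^{(i)}|^2\le|\nabla h|^2$, and $h\in W^{1,2}_\loc$. This proves \eqref{LlogL}.

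On $B\cap\{|w|\le1\}$ the velocity is bounded. On $B\cap\{|w|>1\}$ we have $\rho\le\Pi$ and
\[
\rho(1+E+|s|)(1+|u|)\le C(1+\Pi)(1+h+\log^+\Pi).
\]
Thus \eqref{w0} holds.

\subsection{Energy balance, entropy inequality, initial conditions}

We do not know whether the convective fluxes in \eqref{C2}, \eqref{C3} are equi--integrable. The next lemma shows that possible concentrations do not affect their divergence.

\begin{Lemma}\label{LF}
Let $\mathbf F_n\in L^1_\loc$ be a tame sequence of vector fields converging locally in measure to $\mathbf F\in L^1_\loc$, and let $\mathbf H_n\to\mathbf H$ weakly in $L^1_\loc$. If $\Div(\mathbf F_n+\mathbf H_n)$ is bounded in $L^1_\loc$, then it converges to $\Div(\mathbf F+\mathbf H)$ in the sense of distributions.
\end{Lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\mathcal Q)$, with $\mathcal Q$ and $\cI_{n,i}$ as in Section \ref{S}. Define
\[
\varphi_n=\varphi\circ\Phi_n,\qquad(\Phi_n(y))_i=\int_0^{y_i}1_{\R\setminus\cI_{n,i}}(\xi)\,{\rm d}\xi .
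\]
Then $|\Phi_n(y)-y|\le C/l$ and $\partial_i\varphi_n=1_{y_i\notin\cI_{n,i}}(\partial_i\varphi)\circ\Phi_n$. For large $l$, the function $\varphi_n$ is supported in $\mathcal Q$, and
\[
|\nabla\varphi_n|\le C,\qquad\|\varphi_n-\varphi\|_{L^\infty}+\|\nabla(\varphi_n-\varphi)\|_{L^1}\le C/l .
\]
The bound on the divergence allows us to replace $\varphi$ by $\varphi_n$ with an error $O(1/l)$. Hence
\[
\int(\mathbf F_n-\mathbf F)\cdot\nabla\varphi=\int(\mathbf F_n-\mathbf F)\cdot\nabla\varphi_n+\int(\mathbf F+\mathbf H_n)\cdot\nabla(\varphi_n-\varphi)+O(1/l).
\]
For fixed $l$, the first integral on the right tends to zero as $n\to\infty$, by \eqref{tame} and Vitali's theorem. The second tends to zero as $l\to\infty$ uniformly in $n$, since $\mathbf F+\mathbf H_n$ is equi--integrable in $\mathcal Q$.
\end{proof}

In \eqref{C2} we take
\[
\mathbf F_n=m_nE_n+p_nu_n-\bG_n^tu_n,\qquad\mathbf H_n=-\bS_nu_n-\kappa(\theta_n)\nabla\theta_n .
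\]
The sequence $\mathbf F_n$ is tame, by $\rho_n\le p_ne^{h_n}$, \eqref{P}, and \eqref{err}. It converges locally in measure to $\rho Ew+pu$, which is locally integrable by \eqref{w0}. The right--hand side of \eqref{C2} tends to zero in $L^1_\loc$ by \eqref{app} and \eqref{err}. Lemma \ref{LF} and \eqref{strong} yield \eqref{w3}.

In \eqref{C3} we take $\mathbf F_n=m_ns_n$ and $\mathbf H_n=\ep\nabla\rho_n-\kappa(\theta_n)\nabla\log\theta_n$. Locally,
\[
\rho_n|s_n||w_n|\le C(1+p_n^{1.01})e^{4h_n},\qquad\ep|\nabla\rho_n||s_n|\le C\sqrt{\ep\,\sigma_{\ep,n}}\,(1+p_n^{0.51})e^{2h_n}.
\]
As $\frac12+0.51\cdot\frac{24}{25}<1$, the sequence $\mathbf F_n$ is tame. It converges locally in measure to $\rho sw\in L^1_\loc$, so Lemma \ref{LF} applies again. Moreover, $\rho_ns_n\le c_vp_n+1$ and $p_n\to p$ in $L^1_\loc$. By Fatou's lemma,
\[
\limsup_{n\to\infty}\int\varphi\rho_ns_n\le\int\varphi\rho s\qquad\mbox{for }0\le\varphi\in C_c^\infty(\R^3).
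\]
Together with the lower semicontinuity of the entropy production, this gives \eqref{w4}.

It remains to check the initial conditions. By \eqref{e1} and $\int_{\R^3}\cE<\infty$,
\[
\int_{B_L}\Big[|\rho-r|+\rho\big(|v|+|v|^2+|z-1|+|\vs|\big)\Big]\le C+C\Big(\int_{B_L}r\Big)^{1/2}\le CL .
\]
For large $|y|$ we have $r-\rho_0=O(|y|^{-2})$, $|U-u_0|+|\Theta-\theta_0|=O(|y|^{-1})$, and $s(r,\Theta)=O(\log|y|)$. This implies \eqref{w5} and completes the proof of Theorem \ref{T}.

\section{Concluding remarks}\label{C}

Hypothesis \eqref{H1} is used in an essential way. The growth of $\mu$ and $\kappa$ provides the $W^{1,2}$ bounds behind \eqref{e4} and \eqref{Mor}, and the positive bulk viscosity enters the oscillation estimate \eqref{V}. In particular, the theorem does not cover constant transport coefficients, or the parabolic scaling studied for them in \cite{GI}.

The smoothness of the angular profiles serves to construct a reference state with square integrable residuals. Piecewise constant profiles would require a different treatment of the far field.

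Finally, we make no claim about uniqueness or regularity of the solutions, and vacuum regions are not excluded.

\end{document}
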